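\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\J}{\mathcal J}
\newcommand{\s}{{\bf s}}

\begin{document}

\title{\large\bf Hyperbolicity Criteria for the Augmented Trees\\ of Weighted Iterated Function Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An iterated function system (IFS) and a vector of weights determine an augmented tree, in which intersecting cells of comparable weight are joined. Kong, Lau and Wang proved that this graph is Gromov hyperbolic for every weight when the IFS is post critically finite, and asked what happens in general. We sharpen their hyperbolicity criterion for expansive graphs, and use it to give necessary and sufficient conditions for all finitely ramified IFSs and for Sierpinski carpets in all dimensions, with arbitrary weights. In each case hyperbolicity means that an explicit finite directed graph has no cycle. It follows that hyperbolicity can fail for three similitudes of the line whose cells meet in a single point, and that it fails for a generic weight on the square or the carpet.
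\end{abstract}

\tableofcontents

\section{Introduction}

Let $\{S_j\}_{j\in\Sigma}$ be a finite family of injective contractions of a complete metric space $(M,\rho)$, with attractor $K$, and let $\s=(s_j)_{j\in\Sigma}\in(0,1)^\Sigma$ be a weight. For a word $x=j_1\cdots j_t\in\Sigma^*$, put $S_x=S_{j_1}\circ\cdots\circ S_{j_t}$, $K_x=S_x(K)$ and $s_x=s_{j_1}\cdots s_{j_t}$. Write $s_*=\min_j s_j$, let $X_0$ consist of the empty word $\vartheta$, and let
\begin{equation}\label{eq1.1}
X_n=\{j_1\cdots j_t:\ s_{j_1\cdots j_t}\le s_*^n<s_{j_1\cdots j_{t-1}}\},\qquad n\ge1.
\end{equation}
Join each $x\in X_{n+1}$ to its prefix in $X_n$, and join distinct $x,y\in X_n$ when $K_x\cap K_y\ne\emptyset$. We denote the resulting graph by $X(\s)$. It is the \emph{$AI_\infty$-graph} of Kong, Lau and Wang \cite{KLW}. When it is hyperbolic, its boundary is identified with $K$ \cite[Proposition 4.6]{KLW}, and the Gromov metric gives $K$ a geometry governed by $\s$.

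The construction goes back to Kaimanovich \cite{Ka}, who treated the Sierpinski gasket. For similitudes of $\mathbb R^d$ weighted by their contraction ratios, Lau and Wang \cite{LW1} proved hyperbolicity under the open set condition (OSC). Wang \cite{Wa}, identifying words that give the same map, proved it under the weak separation condition or when $K$ has positive Lebesgue measure. If nearby cells are joined as well, no separation is needed \cite{LW2,KLW}, but then the boundary only reproduces the metric $\rho$, up to H\"older equivalence. For the graph $X(\s)$ itself, \cite{KLW} proves hyperbolicity under a separation condition $(S_b)$, and for every $\s$ when the IFS is post critically finite (p.c.f.). The problem of deciding hyperbolicity without separation assumptions is raised in \cite[Section 6]{KLW}. We solve it for finitely ramified sets and for carpets.

\medskip

We begin with the general criterion. Let $d_h$ be the distance along horizontal edges, and let $\J_m(x)$ be the set of descendants of $x$ that lie $m$ levels below it. By \cite[Theorem 1.1]{KLW}, an expansive graph (see Section 2) is hyperbolic if and only if it is \emph{$(m,k)$-departing} for some $m,k\geq1$; this means that $d_h(x,y)>k$ forces $d_h(u,v)>2k$ for $u\in\J_m(x)$, $v\in\J_m(y)$. A gain of one edge is already enough.

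\begin{theorem}\label{th1.1}
For an expansive graph $(X,E)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(X,E)$ is hyperbolic.
\item There are $m,k\ge1$ such that $d_h(x,y)>k$ implies $d_h(u,v)>k+1$ for all $u\in\J_m(x)$, $v\in\J_m(y)$.
\item For some $n$, the grid $\{0,\dots,n\}^2$ with the $\ell^1$-metric has no isometric embedding into $X$.
\end{enumerate}
Under (ii), the graph is $(km,k)$-departing, and its horizontal geodesics have length less than $(2m+1)(k+1)$. The order $mk$ of this bound is optimal.
\end{theorem}

For augmented trees, the qualitative part is a form of the ``no big squares'' criterion of \cite{Ka}. The advantage of (ii) is that its failure produces a rigid configuration of cells, which can be analyzed completely in the two settings below.

\medskip

Call the IFS \emph{finitely ramified} if $F:=\bigcup_{i\ne j}(K_i\cap K_j)$ is finite. For $p\in F\cap K_j$, let
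\[
O(p,j)=\{\zeta\in K:\ S_{jv}(\zeta)=p\ \text{ for some } v\in\Sigma^*\}.
\]
The \emph{recurrence graph} $\Gamma$ has these pairs $(p,j)$ as vertices, and the arrows
\[
(p,j)\to(p',j')\quad\Longleftrightarrow\quad p'\in\overline{O(p,j)\setminus K_{j'}}.
\]
Cycles are always directed, and a loop counts as a cycle. Our first main result is the following (Theorems \ref{th3.2} and \ref{th3.3}).

\begin{theorem}\label{th1.2}
For a finitely ramified IFS, the following are equivalent.
\begin{enumerate}[(i)]
\item $X(\s)$ is hyperbolic for some weight $\s$.
\item $X(\s)$ is hyperbolic for every weight $\s$.
\item The recurrence graph $\Gamma$ has no cycle.
\end{enumerate}
\end{theorem}

For a p.c.f.\ IFS (see \cite{Ki1}, where injectivity is part of the definition), the sets $O(p,j)$ are finite and $\Gamma$ has no arrows. This recovers the hyperbolicity in \cite[Theorem 1.6]{KLW}. Since the OSC gives (i) by \cite{LW1}, we also find that \emph{every finitely ramified self-similar set with the OSC has a hyperbolic graph for every weight}. Such sets need not be p.c.f.\ \cite{ST}. On the other hand, cycles occur even for similitudes (Theorem \ref{th5.1}).

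\begin{theorem}\label{th1.3}
There is an IFS of three similitudes of $\mathbb R$, with $F$ a single point, such that $X(\s)$ is not hyperbolic for any $\s$. For equal weights this graph has bounded degree.
\end{theorem}

Taking the contraction ratios as weights, we see that the augmented tree of a self-similar set need not be hyperbolic. Thus the separation hypotheses in \cite{LW1} and \cite[Theorem 1.4]{KLW} cannot be dropped for self-similar sets. The non-hyperbolic graph in \cite[Example 6.1]{KLW} comes from a subdivision rule that changes with the level.

\medskip

For infinitely ramified sets the weight matters. Fix integers $d,b\ge2$ and a set $D\subset A:=\{0,\dots,b-1\}^d$ of digits $\delta=(\delta^1,\dots,\delta^d)$. Let $R_a\delta$ be the digit obtained by replacing $\delta^a$ with $b-1-\delta^a$. We call the attractor of $S_\delta(\xi)=(\xi+\delta)/b$, $\delta\in D$, a \emph{carpet} if
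\begin{enumerate}[(C1)]
\item $D$ contains every digit with at most one coordinate outside $\{0,b-1\}$;
\item $R_a\delta\in D$ whenever $\delta\in D$ and $\delta^a\in\{0,b-1\}$.
\end{enumerate}
Cubes, the Sierpinski carpet and the Menger sponge are examples. A \emph{facet} is a pair $f=(a,e)$, with \emph{direction} $a\in\{1,\dots,d\}$ and $e\in\{0,b-1\}$; a digit $\delta$ \emph{lies in} $f$ if $\delta^a=e$. The \emph{facet graph} $\Gamma_\s$ has the $2d$ facets as vertices. It has an arrow $(a,e)\to(a',e')$ if $a\ne a'$ and some $\delta\in D$ lying in both facets satisfies $s_\delta>s_{R_{a'}\delta}$. The digits in $\{0,b-1\}^d$ are called \emph{corners}. Our second main result is the following (Theorems \ref{th4.2}, \ref{th4.3} and Corollary \ref{th4.4}).

\begin{theorem}\label{th1.4}
For a carpet, $X(\s)$ is hyperbolic if and only if $\Gamma_\s$ has no cycle. When $d=2$, this holds if and only if no corner has strictly larger weight than both adjacent corners.
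\end{theorem}

In particular the OSC does not give hyperbolicity for all weights: on every carpet it fails for an open dense set of weights.

\medskip

We mention some related work. Kigami \cite{Ki2} showed that hyperbolicity of a weighted partition amounts to the existence of a metric adapted to a power of the weight, and that it is preserved by ``gentle'' changes of weight. On carpets this covers the weights that agree on opposite facets, for which $\Gamma_\s$ has no arrows; the symmetric weights studied in \cite{GQR} are of this kind. Kameyama \cite{Kam} used non-recurrence of the critical set as a sufficient condition for the existence of self-similar metrics on finitely ramified sets. Theorem \ref{th1.2} also has an analog in the characterization of semi-hyperbolic rational maps (see \cite{BHM}). Zeng, Zeng, Xue and He \cite{ZZXH} characterized hyperbolicity for a class of unweighted substitution graphs, and their proof also iterates a gain of one edge. The use of a generic parameter to obtain one-point intersections follows Kamalutdinov and Tetenov \cite{KT}.

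\medskip

The paper is arranged as follows. Section 2 proves Theorem \ref{th1.1}. Finitely ramified sets are treated in Section 3, and carpets in Section 4. Section 5 constructs the examples for Theorem \ref{th1.3}.

\section{Flat rectangles and hyperbolicity}

Let $(X,E)$ be a locally finite connected graph with root $\vartheta$ and graph distance $d(\cdot,\cdot)$. The \emph{level} of $x$ is $|x|=d(\vartheta,x)$. An edge is \emph{horizontal} if its ends have the same level, and \emph{vertical} otherwise. We write $u\in\J_m(x)$, and call $x$ an $m$-th \emph{predecessor} of $u$, if $|u|-|x|=d(x,u)=m$. We write $x\sim_h y$ if $d_h(x,y)\le1$. A \emph{horizontal geodesic} is a geodesic of $(X,E)$ all of whose edges are horizontal. The graph is \emph{hyperbolic} if the product $(x|y)=\frac12(|x|+|y|-d(x,y))$ satisfies $(x|y)\ge\min\{(x|z),(z|y)\}-\delta_0$ for some constant $\delta_0$. The same inequality then holds for every base point, with constant $2\delta_0$ \cite{Gr}.

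The graph is \emph{expansive} if $u\sim_h v$ implies $x\sim_h y$ whenever $u\in\J_1(x)$ and $v\in\J_1(y)$. In that case
\begin{equation}\label{eq2.1}
d_h(x,y)\le\max\{d_h(u,v),1\},\qquad u\in\J_m(x),\ v\in\J_m(y).
\end{equation}
Every $X(\s)$ is expansive. We use two results on expansive graphs from \cite[Proposition 2.3 and Theorem 2.11]{KLW}.
\begin{enumerate}[(K1)]
\item Any two vertices are joined by a \emph{convex} geodesic: one that goes vertically toward the root, then horizontally, then vertically away from the root. Each part may be trivial.
\item Hyperbolicity is equivalent to a uniform bound on the lengths of horizontal geodesics, and also to being $(m,k)$-departing for some $m,k\geq 1$.
\end{enumerate}

\begin{definition}
A {\rm flat rectangle} of width $k\geq1$ and height $m\geq1$ is a horizontal path $[u_0,\dots,u_k]$, together with $m$-th predecessors $x_i$ of the $u_i$, such that $d_h(x_0,x_k)=k$.
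\end{definition}

By \eqref{eq2.1}, a flat rectangle satisfies $d_h(x_i,x_j)=d_h(u_i,u_j)=|i-j|$. Also, condition (ii) of Theorem \ref{th1.1} says exactly that there is no flat rectangle of width $k+1$ and height $m$.

\begin{proof}[Proof of Theorem \ref{th1.1}]
(ii) $\Rightarrow$ (i). Let $[u_0,\dots,u_L]$ be a horizontal path with $L\ge1$, and let $x_i$ be $m$-th predecessors of the $u_i$. Each group of $k+1$ consecutive edges gives $d_h(x_i,x_{i+k+1})\le k$. Hence
\begin{equation}\label{eq2.2}
d_h(x_0,x_L)\le L-\lfloor L/(k+1)\rfloor .
\end{equation}
If the path is a geodesic, then $L\le 2m+d_h(x_0,x_L)$, and so $L<(2m+1)(k+1)$. At levels less than $m$, the path through the root gives $L<2m$. Now (K2) gives (i). By \eqref{eq2.1} and \eqref{eq2.2}, passing to $m$-th predecessors strictly decreases a finite horizontal distance greater than $k$, and does not raise any other above $k$. Doing this $k$ times shows that the graph is $(km,k)$-departing.

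(i) $\Rightarrow$ (iii). In an isometric grid, take the base point $(0,0)$ and $x=(n,0)$, $y=(0,n)$, $z=(n,n)$. Then $(x|y)=0$ and $(x|z)=(z|y)=n$, so $n\le2\delta_0$.

(iii) $\Rightarrow$ (ii). If (ii) fails, then for each $n\geq1$ there is a flat rectangle of width $n+2$ and height $2n$. Choose vertical paths $x_i=x_{i,0},x_{i,1},\dots,x_{i,2n}=u_i$. We claim that
\[
d(x_{i,j},x_{i',j'})=i'-i+|j-j'|,\qquad 1\le i\le i'\le n+1,\quad n\le j,j'\le 2n.
\]
Expansiveness gives ``$\le$'', and the case $i=i'$ is clear. For $i<i'$, take a convex geodesic whose horizontal part goes from $u$ to $v$. If $|u|<|x_0|$, its length exceeds $j+j'\ge|j-j'|+2n$. Otherwise choose predecessors $x',y'$ of $u,v$ at level $|x_0|$, with $x'=y'$ if $u=v$. They are predecessors of $u_i$ and $u_{i'}$, so $x'\sim_h x_{i-1}$ and $y'\sim_h x_{i'+1}$. Therefore
\[
d_h(u,v)\ge d_h(x',y')\ge d_h(x_{i-1},x_{i'+1})-2=i'-i.
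\]
The geodesic has at least $|j-j'|$ vertical edges, and the claim follows. Hence (iii) fails.

The optimality is shown by the next example.
\end{proof}

\begin{example}{\rm
Fix $p,q\ge1$. Let level $1$ be a path made of $q$ consecutive blocks of $p$ edges, with all vertices joined to the root. Level $n+1$ is a copy of level $n$, each copied vertex being the child of its original, with one change: in each block whose index is $n$ modulo $q$, the last vertex has two adjacent children, so that the block gains an edge. After every $pq$ steps all blocks have $2p$ edges; we then halve and renumber them.

A path of $2p+1$ edges has the last vertex of some block in its interior, and that vertex is doubled within $2q$ steps. So (ii) holds with $(m,k)=(2q,2p)$. A path of at most $pq$ edges contains at most one newly added edge. Moving up one level therefore costs two edges and saves at most one. By (K1), there are horizontal geodesics of length $pq=mk/4$. \hfill$\square$}
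\end{example}

Iterating \eqref{eq2.2} also gives the test for non-hyperbolicity that we shall use.

\begin{corollary}\label{th2.3}
If $(X,E)$ is expansive and hyperbolic, then there is $k_0$ with the following property. For every $k$ there is $m$ such that $d_h(u,v)\le k$ implies $d_h(x,y)\le k_0$ whenever $u\in\J_m(x)$, $v\in\J_m(y)$.
\end{corollary}

For words, we write $\ell(x)$ for the length, $x|t$ for the prefix of length $t$, and $x\wedge y$ for the longest common prefix. By \eqref{eq1.1}, a word $z$ has a prefix in $X_n$ if and only if $s_z\le s_*^n$, and no word of $X_n$ is a proper prefix of another. Since $s_x>s_*^{n+1}$ for $x\in X_n$, the levels are disjoint. Hence $\ell(u)\ge\ell(x)+m$ for $u\in\J_m(x)$ in $X(\s)$.

\section{Finitely ramified sets and recurrence}

In this section $F$ is finite. We assume $F\ne\emptyset$, since otherwise $X(\s)$ is a tree. By injectivity, if neither of two words $x,y$ is a prefix of the other, then
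\begin{equation}\label{eq3.1}
K_x\cap K_y\subset S_{x\wedge y}(F).
\end{equation}
Fix $\varepsilon>0$ so small that distinct points of $F$ are more than $2\varepsilon$ apart, and that for any two vertices of $\Gamma$,
\begin{equation}\label{eq3.2}
\rho(\zeta,p')<\varepsilon\ \text{ for some }\zeta\in O(p,j)\setminus K_{j'}\quad\Longrightarrow\quad(p,j)\to(p',j').
\end{equation}
Let $r<1$ be a common Lipschitz constant of the $S_j$. For $k\ge1$, fix $m_k\ge1$ with $(k+1)r^{m_k}\operatorname{diam}K<\varepsilon$.

A \emph{chain} is a horizontal path $[y_0,\dots,y_t]$ with $K_{y_a}\cap K_{y_b}=\emptyset$ for $|a-b|\ge2$. Every shortest horizontal path is a chain. The $c$-th edge of a chain has \emph{label} $y_{c-1}\wedge y_c$, and the points of $K_{y_{c-1}}\cap K_{y_c}$ are its \emph{contact points}. Different edges of a chain have no contact point in common.

\begin{lemma}\label{th3.1}
Let $[y_0,\dots,y_t]$ be a chain with $t\le k$, and let $w$ be a common prefix of the $y_a$ with $\ell(y_a)\ge\ell(w)+m_k$ for all $a$. Then $U=S_w^{-1}(\bigcup_aK_{y_a})$ has diameter less than $\varepsilon$ and contains at most one point $p$ of $F$. At most one edge has label $w$, and the only contact point of such an edge is $S_w(p)$.
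\end{lemma}

\begin{proof}
The set $U$ is a union of at most $k+1$ consecutively intersecting sets of diameter at most $r^{m_k}\operatorname{diam}K$. This gives the first assertion. By \eqref{eq3.1}, the contact points of an edge with label $w$ lie in $S_w(U\cap F)$, which gives the second.
\end{proof}

\begin{theorem}\label{th3.2}
Suppose $\Gamma$ has no cycle, and let $h$ be the largest number of vertices on a directed path in $\Gamma$. Then there is $m$ such that $X(\s)$ is $(m,2^{2h-1}-1)$-departing for every $\s$. In particular $X(\s)$ is hyperbolic.
\end{theorem}

\begin{proof}
Let $k=2^{2h-1}$. By Theorem \ref{th1.1}, it suffices to exclude a flat rectangle $(u_i,x_i)_{i=0}^k$ of height $m_k$. Suppose there is one. Let $w_c$ be the label of the $c$-th edge of the chain $[u_0,\dots,u_k]$. Since $x_{c-1}\ne x_c$, we have $w_c=x_{c-1}\wedge x_c$. Choose a contact point $\xi_c=S_{w_c}(p_c)$ of this edge, and let $j_c$ be the letter following $w_c$ in $u_c$. Then $(p_c,j_c)$ is a vertex of $\Gamma$.

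Write $a\lhd b$ if $a<b$, $\ell(w_a)\le\ell(w_b)$, and $\ell(w_c)\ge\ell(w_b)$ for $a<c<b$. We claim that
\begin{equation}\label{eq3.3}
a\lhd b\quad\Longrightarrow\quad(p_a,j_a)\to(p_b,j_b).
\end{equation}
Indeed, $w_b$ is a common prefix of $x_a,\dots,x_b$, so Lemma \ref{th3.1} applies to $[u_a,\dots,u_b]$ with $w=w_b$. Only the last edge has label $w_b$. Hence $u_a,\dots,u_{b-1}$ all begin with $w_bi$ for one letter $i\ne j_b$. The point $\zeta=S_{w_b}^{-1}(\xi_a)$ lies in $U\cap K_i$, and $\zeta\ne p_b$ because $\xi_a\ne\xi_b$. It follows that $\rho(\zeta,p_b)<\varepsilon$ and $\zeta\notin F$, and so $\zeta\notin K_{j_b}$. Both $w_a$ and $w_b$ are prefixes of $u_a$. They are different, since otherwise $\zeta=p_a\in F$. Thus $w_b=w_aj_av$ for some word $v$, and $S_{j_av}(\zeta)=p_a$. Now \eqref{eq3.2} gives \eqref{eq3.3}.

Let $I_1=\{1,\dots,k\}$. Given an interval $I_t$, choose $c_t\in I_t$ minimizing $\ell(w_c)$, and let $I_{t+1}$ be a larger one of the parts of $I_t$ to the left and to the right of $c_t$. Then $\#I_t\ge2^{2h-t}$, so $c_1,\dots,c_{2h}$ are defined. Among the $2h-1$ steps, at least $h$ go to the same side. After reversing the rectangle if necessary, we may assume that this is the right side. List in order the $c_t$ at which the step goes right, followed by $c_{2h}$. If $c_t,c_{t'}$ are consecutive in the list, then $I_{t'}$ begins at $c_t+1$, and therefore $c_t\lhd c_{t'}$. By \eqref{eq3.3}, $\Gamma$ has a directed walk with $h+1$ vertices. As $\Gamma$ has no cycle, this contradicts the choice of $h$.
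\end{proof}

For a p.c.f.\ IFS we have $h=1$, which gives the $(m,1)$-departing property of \cite[Theorem 1.6]{KLW}. For the converse we build a long chain from a cycle, and then show that the rest of the graph offers no shortcut.

\begin{theorem}\label{th3.3}
If $\Gamma$ has a cycle, then $X(\s)$ is not hyperbolic for any $\s$.
\end{theorem}

\begin{proof}
Fix $\s$ and $k,m\ge1$. We find $u_0\in\J_m(x_0)$ and $u_k\in\J_m(x_k)$ with $d_h(u_0,u_k)\le k\le d_h(x_0,x_k)$. The theorem then follows from Corollary \ref{th2.3}.

Take a walk $(p_0,j_0)\to\cdots\to(p_{k+1},j_{k+1})$ in $\Gamma$. For $i=k,k-1,\dots,0$ in turn, we choose a point $\zeta_i$ and words $z_i,v_i$. First take $N_i$ so large that
\[
s_z\le s_*^{m_k+m+1}\,s_{v_{i+1}}\cdots s_{v_k}\qquad\text{for all }z\in\Sigma^{N_i}.
\]
The cells $K_z$, $z\in\Sigma^{N_i}$, that contain $p_{i+1}$ cover a neighborhood of $p_{i+1}$ in $K$. So there are $\zeta_i\in O(p_i,j_i)\setminus K_{j_{i+1}}$ and $z_i\in\Sigma^{N_i}$ with
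\[
\rho(\zeta_i,p_{i+1})<\varepsilon,\qquad \zeta_i,\,p_{i+1}\in K_{z_i}.
\]
Let $v_i$ be a word beginning with $j_i$ such that $S_{v_i}(\zeta_i)=p_i$.

Put $w_i=v_0\cdots v_{i-1}$ and $\xi_i=S_{w_i}(p_i)$ for $0\le i\le k+1$. For $i\le k$ we have $\xi_i=S_{w_{i+1}}(\zeta_i)$, and $K_{w_{i+1}z_i}$ contains both $\xi_i$ and $\xi_{i+1}$. Let $n$ be the least integer with $s_*^n\le s_*^{m_k}s_{w_{k+1}}$. Then $s_{w_{i+1}z_i}\le s_*^{n+m}$, so $w_{i+1}z_i$ has prefixes $u_i\in X_{n+m}$ and $x_i\in X_n$, and $x_i$ begins with $w_{i+1}$. Clearly $d_h(u_0,u_k)\le k$.

Let $[y_0,\dots,y_t]$ be a shortest horizontal path from $x_0$ to $x_k$. It is a chain, $t\le k$, and $y_t$ begins with $w_{k+1}$. By the choice of $n$, no $y_c$ is a prefix of $w_{k+1}$, and Lemma \ref{th3.1} applies to any subchain and any of its common prefixes that is a prefix of $w_{k+1}$. This has the following consequence.

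\smallskip
$(*)$ \emph{If $w=y_c\wedge y_t$ is a proper prefix of $w_{k+1}$, then $w$ is a common prefix of $y_c,\dots,y_t$ and labels an edge of $[y_c,\dots,y_t]$.}
\smallskip

\noindent Indeed, the longest common prefix $w'$ of $y_c,\dots,y_t$ is a prefix of $w$ and labels at least one edge. By the lemma it labels exactly one. So $y_c$ and $y_t$ differ in the letter after $w'$, and $w'=w$.

We now construct $0=c_0<c_1<\dots<c_k\le t$ such that, for $i\ge1$, $\xi_i$ is a contact point of the edge $c_i$. This gives $t\ge k$, as required. Suppose that $i<k$ and $c=c_i$ has been found; note that $\xi_i\in K_{y_c}$.

First, $y_c$ begins with $w_{i+1}$. This is clear for $i=0$. If it fails for some $i\ge1$, then $w=y_c\wedge y_t=y_c\wedge w_{i+1}$ is a proper prefix of $w_{i+1}$, and $\xi_i\in K_{y_c}\cap K_{w_{i+1}}\subset S_w(F)$ by \eqref{eq3.1}. By $(*)$ and Lemma \ref{th3.1}, $\xi_i$ is a contact point of an edge of $[y_c,\dots,y_t]$. It is also a contact point of the edge $c$, which is impossible.

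Next, the letter following $w_{i+1}$ in $y_c$ is not $j_{i+1}$, because $\zeta_i\notin K_{j_{i+1}}$. In $y_t$ that letter is $j_{i+1}$. Hence $y_c\wedge y_t=w_{i+1}$. By $(*)$ and Lemma \ref{th3.1}, some edge $c_{i+1}>c$ has contact point $S_{w_{i+1}}(p)$, where $p\in F$ and $\rho(p,\zeta_i)<\varepsilon$. Then $\rho(p,p_{i+1})<2\varepsilon$, so $p=p_{i+1}$ and the contact point is $\xi_{i+1}$.
\end{proof}

Theorems \ref{th3.2} and \ref{th3.3} together prove Theorem \ref{th1.2}.

\section{Weighted carpets and facet graphs}

In this section $K$ is a carpet, and distances are taken in the maximum norm. For $y\in A^*$, let $y_t$ be its $t$-th digit and let $Q_y=S_y([0,1]^d)$. A \emph{run} of a word $\omega$ in direction $a$ is a maximal interval $I$ of positions $t$ on which $\omega_t^a$ has a constant value $e\in\{0,b-1\}$. We regard the direction as part of the run, and write $f(I)=(a,e)$. A position belongs to at most one run in each direction.

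\begin{lemma}\label{th4.1}
\begin{enumerate}[(i)]
\item If $x,y\in A^*$ have length at most $\tau$ and $\dist(Q_x,Q_y)<b^{-\tau}$, then $Q_x\cap Q_y\neq\emptyset$.
\item For $x,y\in D^*$, $K_x\cap K_y\ne\emptyset$ if and only if $Q_x\cap Q_y\ne\emptyset$.
\item Let $y,\omega\in A^*$ and $\ell(y)<\tau\le\ell(\omega)$. Then $Q_y$ meets $Q_{\omega|\tau}$ if and only if the following holds in each direction $a$. Either $y_t^a=\omega_t^a$ for all $t\le\ell(y)$, or there is a run $I\ni\tau$ of $\omega$ in direction $a$, with first element $g+1$, $1\le g\le\ell(y)$, such that
\[
y_t^a=\omega_t^a\ \ (t<g),\qquad y_g^a=\omega_g^a\pm1,\qquad y_t^a=b-1-\omega_t^a\ \ (g<t\le\ell(y)).
\]
The sign is $+$ if the value on $I$ is $b-1$, and $-$ if it is $0$.
\end{enumerate}
\end{lemma}

In the second case of (iii), we say that $y$ \emph{crosses} $I$, with \emph{carry position} $g$.

\begin{proof}
(i) holds because both cubes have their vertices in $b^{-\tau}\mathbb Z^d$. Part (iii) is the description of adjacent $b$-adic intervals by their digits, applied in each coordinate.

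For (ii), suppose that the cubes meet and $\ell(x)\le\ell(y)$. Then $Q_x$ contains a vertex $\xi$ of $Q_y$, and $\xi\in K_y$ by (C1). The points $S_x^{-1}(\xi)\in[0,1]^d$ and $S_{y|\ell(x)}^{-1}(\xi)\in K$ differ by an integer vector. So the first arises from the second by exchanging the values $0$ and $1$ in some coordinates. By (C2) this operation preserves $K$, and hence $\xi\in K_x$. The converse is trivial.
\end{proof}

\begin{theorem}\label{th4.2}
If $\Gamma_\s$ has no cycle, then $X(\s)$ is hyperbolic.
\end{theorem}

\begin{proof}
Let $s^*=\max_\delta s_\delta$. Fix $m\ge2$ with $(s^*)^m\le s_*^d$, and let $k=24(6d)^d$. Suppose there is a flat rectangle $(u_i,x_i)$ of width $2k+1$ and height $m$, with $x_i\in X_n$. By Theorem \ref{th1.1}, it suffices to produce a cycle in $\Gamma_\s$.

\smallskip
\emph{Step 1: the cubes shrink along the rectangle.} Put $n_i=\ell(x_i)$. The cubes $Q_{x_{i-1}}$ and $Q_{x_{i+1}}$ are disjoint, and both meet $Q_{u_i}$. By Lemma \ref{th4.1}(i),
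\[
\max\{n_{i-1},n_{i+1}\}\ge\ell(u_i)\ge n_i+m.
\]
Reversing the rectangle if necessary, assume $n_k\le n_{k+1}$. Then $n_{i+1}\ge n_i+m$ for $k+1\le i\le 2k$, by induction. We keep only the last $k+1$ columns and renumber them $0,\dots,k$. Thus $n_{i+1}\ge n_i+m$ for $0\le i<k$.

Let $\omega=x_k$ and fix $\xi\in Q_{u_k}$. All runs below are runs of $\omega$. For $i<k$,
\begin{equation}\label{eq4.1}
\dist(\xi,Q_{x_i})\le\sum_{l=i+1}^k b^{-n_l-m}<\tfrac12\,b^{-n_{i+1}}.
\end{equation}
So $Q_{x_i}$ meets $Q_{\omega|n_{i+1}}$, and Lemma \ref{th4.1}(iii) describes $x_i$. Every run crossed by $x_i$ contains $n_{i+1}$.

\smallskip
\emph{Step 2: long and short runs.} Given an interval $W\subset\{0,\dots,k\}$, call a run \emph{long} if it contains $n_i$ for all $i\in W$, and \emph{short} if it does so for fewer than $\#W/(6d)$ indices $i\in W$. Start with $W=\{0,\dots,k\}$. If some run $I$ is neither long nor short, replace $W$ by $\{i\in W:n_i\in I\}$. This increases the number of long runs, which never exceeds $d$. After at most $d$ replacements we reach $W=\{\alpha,\dots,\beta\}$, with $\#W\ge24$, for which every run is long or short.

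Let $W'$ be the set of $i\in W$ with $\min\{i-\alpha,\beta-i\}\ge\#W/4$. Then $\#W'\ge\#W/3$. For $i\in W'$ we have $i+4\le\beta$, and every short run containing $n_{i+1}$ lies strictly between $n_\alpha$ and $n_\beta$.

\smallskip
\emph{Step 3: arrows.} We show that for each $i\in W'$ there are a position $t_i\le n_i$ and a short run $I_i$, containing $t_i$ and $n_{i+1}$, such that
\begin{equation}\label{eq4.2}
f(I)\to f(I_i)\quad\text{for every run $I$ with $t_i\in I$ and $\max I<\max I_i$.}
\end{equation}
Let $B$ be the set of directions of the long runs crossed by $x_i$. Define a word $z$ of length $n_{i+1}$ by
\[
z_t^a=\begin{cases}\omega_t^a,& a\notin B,\\ (x_i)_t^a,& a\in B,\ t\le n_i,\\ b-1-\omega_t^a,& a\in B,\ t>n_i.\end{cases}
\]
For $t<n_\alpha$ we have $z_t=(x_i)_t$, because the short runs crossed by $x_i$ have carry positions at least $n_\alpha$. For $t\ge n_\alpha$, the digit $z_t$ is obtained from $\omega_t$ by the reflections $R_a$, $a\in B$, and $\omega_t^a\in\{0,b-1\}$ for these $a$. Hence $z\in D^*$ by (C2). By Lemma \ref{th4.1}(iii), $Q_z$ meets $Q_{\omega|n_\beta}$, so $\dist(\xi,Q_z)\le b^{-n_\beta}$.

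If $z$ had a prefix $y\in X_n$, then \eqref{eq4.1} would give
\[
\dist(Q_y,Q_{x_i})<b^{-n_{i+1}},\qquad \dist(Q_y,Q_{x_{i+3}})<b^{-n_{i+3}}.
\]
By Lemma \ref{th4.1}(i) and (ii), $x_i\sim_h y\sim_h x_{i+3}$, contrary to $d_h(x_i,x_{i+3})=3$. Therefore $s_z>s_*^n\ge s_{x_i}$. Since $\ell(z)\ge n_i+m$, we obtain
\[
\prod_{t=1}^{n_i}\frac{s_{z_t}}{s_{(x_i)_t}}>(s^*)^{-m}\ge s_*^{-d}.
\]
Each factor is at most $s_*^{-1}$, and $x_i$ has at most $d$ carry positions. So $s_{z_t}>s_{(x_i)_t}$ for some $t=t_i\le n_i$ that is not a carry position.

The digit $z_t$ is obtained from $(x_i)_t$ by reflecting in the directions of those short runs that contain $t$ and are crossed by $x_i$. Perform these reflections one at a time, in nondecreasing order of the last elements of the runs. All intermediate digits belong to $D$ by (C2), and some step increases the weight. Let $I_i$ be the run used in such a step, $a$ its direction, and $\delta$ the digit produced. Then $\delta$ lies in $f(I_i)$ and $s_\delta>s_{R_a\delta}$.

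Let $I$ be as in \eqref{eq4.2}. Its direction is not $a$, and it is short because it ends before $n_\beta$. Either $x_i$ does not cross $I$, or the reflection for $I$ was performed at an earlier step. In both cases $\delta$ agrees with $\omega_t$ in the direction of $I$. So $\delta$ lies in $f(I)$, which proves \eqref{eq4.2}.

\smallskip
\emph{Step 4: a cycle.} The real interval $[t_i,\max I_i]$ contains $[n_i,n_{i+1}]$. Hence these intervals, for $i\in W'$, cover $[n_{\min W'},n_{\max W'}]$. Take a minimal subcover. It has more than $2d$ members, since the $I_i$ are short and $\#W'\ge\#W/3$. Order the members by their left endpoints. By minimality the right endpoints increase strictly, and the left endpoint of each member after the first lies in the preceding member. By \eqref{eq4.2}, the corresponding facets form a directed walk with more than $2d$ vertices. Thus $\Gamma_\s$ has a cycle.
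\end{proof}

\begin{theorem}\label{th4.3}
If $\Gamma_\s$ has a cycle, then $X(\s)$ is not hyperbolic.
\end{theorem}

\begin{proof}
Fix $k\ge3$ and $m\ge1$, and take a walk $f_0\to\cdots\to f_k$ with $f_i=(a_i,e_i)$. For $1\le i\le k$, choose $\delta_i\in D$ lying in $f_{i-1}$ and $f_i$ such that $\delta_i'=R_{a_i}\delta_i$ has smaller weight than $\delta_i$. Let $c_i$ be a corner in $f_{i-1}$ whose $a_i$-th coordinate is $b-1-e_i$. Let $c_i'$ be obtained from $c_i$ by moving this coordinate one unit toward $e_i$. Let $\bar c_i$ be the corner that agrees with $c_i$ only in direction $a_{i-1}$. Define the words
\[
B_i=\bar c_i\,c_i\,\underbrace{\delta_i\cdots\delta_i}_{N_i},\qquad B_i'=\bar c_i\,c_i'\,\underbrace{\delta_i'\cdots\delta_i'}_{N_i}.
\]
All their digits belong to $D$ and lie in $f_{i-1}$. Since $s_{\delta_i'}<s_{\delta_i}$, we can choose $N_k,N_{k-1},\dots,N_1\ge1$ in turn so that $s_{B_i'}\le s_*^{m+1}s_{B_i}\cdots s_{B_k}$. Put
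\[
\omega=B_1\cdots B_k,\qquad z_i=B_1\cdots B_{i-1}B_i',\qquad \tau_i=\ell(z_i).
\]
Let $n$ be the least integer with $s_*^n<s_\omega$. Then $\omega$ has no prefix in $X_n$, while $s_{z_i}\le s_*^{m+1}s_\omega\le s_*^{n+m}$. So $z_i$ has prefixes $u_i\in X_{n+m}$ and $x_i\in X_n$.

The cube $Q_{z_i}$ is the neighbor of $Q_{\omega|\tau_i}$ across the face corresponding to $f_i$. For $i<k$, the cube $Q_{z_{i+1}}$ touches this face, since the digits of $B_{i+1}'$ lie in $f_i$. By Lemma \ref{th4.1}(ii), $d_h(u_1,u_k)\le k$.

To bound $d_h(x_1,x_k)$ from below, call $y\in X_n$ \emph{$i$-close} if $\dist(Q_y,Q_{\omega|\tau_i})<b^{-\tau_i}$. Then $x_k$ is $k$-close. We claim that an $i$-close word $y$ with $i\ge3$ has $\ell(y)>\tau_{i-2}$. Otherwise $Q_y$ meets $Q_{\omega|\tau_i}$. As $y$ is not a prefix of $\omega$, it crosses a run that contains all positions of $B_{i-1}$ and $B_i$. The first two digits of these blocks force the direction of the run to equal both $a_{i-2}$ and $a_{i-1}$, which is impossible.

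The claim shows that such a $y$ differs from $x_1$. It also shows that every horizontal neighbor $y'$ of $y$ is $(i-2)$-close, because
\[
\dist(Q_{y'},Q_{\omega|\tau_{i-2}})<b^{-\ell(y)}+b^{-\tau_i}\le b^{-\tau_{i-2}}.
\]
Hence $d_h(x_1,x_k)>(k-3)/2$. As $k$ and $m$ are arbitrary, Corollary \ref{th2.3} completes the proof.
\end{proof}

\begin{corollary}\label{th4.4}
If some corner $c$ satisfies $s_c>\max\{s_{R_ac},s_{R_{a'}c}\}$ for two directions $a\ne a'$, then $X(\s)$ is not hyperbolic. This holds for an open dense set of weights. When $d=2$, $X(\s)$ is hyperbolic for all other weights.
\end{corollary}

\begin{proof}
The facets of directions $a,a'$ in which $c$ lies form a cycle of length $2$. The condition is open, and it holds whenever the corner weights are distinct.

Let $d=2$. Two facets of different directions share exactly one digit, which is a corner. So every cycle of length $2$ arises as above. A simple cycle of any other length has length $4$ and goes around the square. An arrow $f\to f'$ says that the common corner of $f$ and $f'$ is heavier than the other corner of $f$. The corner weights would therefore increase strictly all the way around the square, which is impossible.
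\end{proof}

\section{Examples on the line}

Let $(q_i)_{i\ge1}$ be a sequence of zeros and ones with infinitely many ones, and let $q=\sum_iq_i10^{-i}$. For $0<\lambda<1/10$, consider the similitudes
\begin{equation}\label{eq5.1}
S_0(\xi)=\frac{\xi}{10},\qquad S_1(\xi)=\frac{\xi+1}{10},\qquad S_2(\xi)=\frac1{10}+\lambda(\xi-q).
\end{equation}
Theorem \ref{th1.3} is the case $q=\sum_{i\ge1}10^{-i^2}$ of the following result.

\begin{theorem}\label{th5.1}
For all $\lambda$ outside a set of Hausdorff dimension at most $\log9/\log10$, the IFS \eqref{eq5.1} has the following properties.
\begin{enumerate}[(i)]
\item $F=K_1\cap K_2=\{1/10\}$.
\item For equal weights, all degrees in $X(\s)$ are at most $6$.
\item For any $\s$, the graph $X(\s)$ is hyperbolic if and only if the blocks of consecutive zeros in $(q_i)$ have bounded length.
\end{enumerate}
\end{theorem}

\begin{proof}
For complex $\lambda$ with $|\lambda|<1/10$, the three maps send the closed unit disc into itself, with Lipschitz constant at most $1/10$. So for $\omega\in\{0,1,2\}^{\mathbb N}$, the point $\varpi_\lambda(\omega)=\lim_nS_{\omega|n}(0)$ is holomorphic in $\lambda$, and it is real for real $\lambda$. Put $\varphi_{\omega,\omega'}(\lambda)=\varpi_\lambda(\omega)-\varpi_\lambda(\omega')$. The first $n$ letters of $\omega$ and $\omega'$ sort these functions into $9^n$ classes, each of diameter at most $4\cdot10^{-n}$ in the supremum norm.

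Let $Z\subset(0,1/10)$ be the set of zeros of those functions $\varphi=\varphi_{\omega,\omega'}$ that do not vanish identically. Each such zero is a simple zero of some derivative $\varphi^{(j)}$, $j\ge0$. Hence $Z$ is covered by the countably many sets
\[
Z(j,J,c)=\{\lambda\in J:\ \varphi^{(j)}(\lambda)=0\text{ for some $\varphi$ with }|\varphi^{(j+1)}|\ge c\text{ on }J\},
\]
where $J\subset(0,1/10)$ is a closed interval with rational endpoints and $c>0$ is rational. Suppose that $\lambda,\tilde\lambda\in Z(j,J,c)$ come from functions $\varphi,\tilde\varphi$ in the same class. The mean value theorem and Cauchy's estimate give
\[
c\,|\lambda-\tilde\lambda|\le|\varphi^{(j)}(\tilde\lambda)|=|\varphi^{(j)}(\tilde\lambda)-\tilde\varphi^{(j)}(\tilde\lambda)|\le C_{j,J}\,10^{-n}.
\]
Thus $Z(j,J,c)$ is covered by $9^n$ sets of diameter $O(10^{-n})$, and $\dim_HZ\le\log9/\log10$.

We next find the pairs with $\omega_1<\omega_1'$ and $\varphi_{\omega,\omega'}\equiv0$. Let $\bar\omega$ be obtained from $\omega$ by replacing the first letter $2$, if there is one, and everything after it by $1000\cdots$. Then $\bar\omega$ is the decimal expansion of $\varpi_0(\omega)$, and it uses only the digits $0$ and $1$. So $\varphi_{\omega,\omega'}(0)=0$ gives $\bar\omega=\overline{\omega'}$. This forces $\omega'=2\eta$ for some $\eta$, and $\omega=1000\cdots$. Then $\varphi_{\omega,\omega'}(\lambda)=\lambda(q-\varpi_\lambda(\eta))$, so $\varpi_0(\eta)=q$ and $\bar\eta=q_1q_2\cdots$. This sequence has infinitely many ones, and therefore $\eta=q_1q_2\cdots$.

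Fix $\lambda\notin Z$. We have shown that
\[
\alpha=1000\cdots\qquad\text{and}\qquad\beta=2q_1q_2\cdots
\]
form the only pair of sequences that have different first letters and code the same point. That point is $p=1/10$, and (i) follows.

For equal weights, the horizontal edges join the pairs $w(\alpha|t)$, $w(\beta|t)$ with $t\ge1$. A word has at most one suffix of the form $\alpha|t$, and at most one of the form $\beta|t$. It thus has at most two horizontal neighbors, besides three children and at most one parent. This proves (ii).

Finally, $\alpha$ and $\beta$ are the only codes of $p$, so
\[
O(p,1)=\{0\},\qquad O(p,2)=\Big\{\sum_{i\ge1}q_{n+i}10^{-i}:\ n\ge0\Big\}.
\]
The second set lies in $(K_0\cup K_1)\setminus\{p\}$, and hence is disjoint from $K_2$. Its closure contains $p$ exactly when $(q_i)$ has arbitrarily long blocks of zeros. In that case $\Gamma$ has a loop at $(p,2)$, and otherwise it has no arrows. Now (iii) follows from Theorem \ref{th1.2}.
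\end{proof}

\noindent{\bf Remark.} Theorem \ref{th1.1} applies to every weighted IFS, but we have reduced it to a finite directed graph only for finitely ramified sets and for carpets. We do not know such a reduction for an arbitrary infinitely ramified self-similar set with the OSC.

\begin{thebibliography}{ZZXH}\small

\bibitem[BHM]{BHM} M.~Bonk, M.~Hlushchanka and D.~Meyer, \emph{Quasi-visual approximations}, arXiv:2601.14462.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in Group Theory, Springer, 1987, 75--263.

\bibitem[GQR]{GQR} Q.~Gu, H.~Qiu and H.-J.~Ruan, \emph{Metrics on the Sierpinski carpet by weight functions}, arXiv:1806.02947.

\bibitem[Ka]{Ka} V.~A.~Kaimanovich, \emph{Random walks on Sierpi\'nski graphs: hyperbolicity and stochastic homogenization}, in: Fractals in Graz 2001, Birkh\"auser, 2003, 145--183.

\bibitem[KT]{KT} K.~Kamalutdinov and A.~Tetenov, \emph{Even unique intersection point can break OSC: an example}, arXiv:1809.08595.

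\bibitem[Kam]{Kam} A.~Kameyama, \emph{Distances on topological self-similar sets and the kneading determinants}, J. Math. Kyoto Univ. 40 (2000).

\bibitem[Ki1]{Ki1} J.~Kigami, \emph{Analysis on Fractals}, Cambridge University Press, 2001.

\bibitem[Ki2]{Ki2} J.~Kigami, \emph{Weighted partition of a compact metrizable space, its hyperbolicity and Ahlfors regular conformal dimension}, arXiv:1806.06558.

\bibitem[KLW]{KLW} S.-L.~Kong, K.-S.~Lau and X.-Y.~Wang, \emph{Gromov hyperbolic graphs arising from iterations}, Adv. Math. 389 (2021). Numbering refers to arXiv:2006.12916.

\bibitem[LW1]{LW1} K.-S.~Lau and X.-Y.~Wang, \emph{Self-similar sets as hyperbolic boundaries}, Indiana Univ. Math. J. 58 (2009), 1777--1795.

\bibitem[LW2]{LW2} K.-S.~Lau and X.-Y.~Wang, \emph{On hyperbolic graphs induced by iterated function systems}, Adv. Math. 313 (2017); arXiv:1610.03609.

\bibitem[ST]{ST} P.~Singh and A.~Tetenov, \emph{A self-similar dendrite with one-point intersection and infinite post-critical set}, arXiv:1704.02594.

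\bibitem[Wa]{Wa} X.-Y.~Wang, \emph{Graphs induced by iterated function systems}, Math. Z. 277 (2014); arXiv:1206.6171.

\bibitem[ZZXH]{ZZXH} Q.~Zeng, C.~Zeng, Y.~Xue and H.~He, \emph{Gromov hyperbolicity of substitution graphs}, arXiv:2608.22836.

\end{thebibliography}

\end{document}
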